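\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[The components of the center of a dimer algebra]{The irreducible components of the\\ center of a dimer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal primes of the center $Z$ of a nondegenerate dimer algebra on a closed oriented surface of any genus.
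One of them consists of the central elements killed by a power of the unit cycle.
The others define monomial curves, and are in bijection with certain chains of zigzag cycles that we call sealed bands.
This yields a formula for $\nil Z$ and a combinatorial criterion for $\Spec Z$ to be irreducible, correcting and extending a theorem of Beil.
We also prove that $\nil Z$ is a nilpotent ideal, and describe the normalization of $Z/\nil Z$.
On every surface, the number of components and the index of nilpotency are both unbounded.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find every irreducible component of the center $Z$ of a dimer algebra $A = kQ/I$, and to describe the nilradical of $Z$.
For consistent dimer quivers the center is well understood.
On a torus it is the coordinate ring of a toric Gorenstein threefold \cite{Br,D}.
In higher genus, given a perfect matching, it is the polynomial ring in the sum $\sigma$ of the unit cycles \cite[Proposition 4.1]{W}.
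Without consistency, $Z$ may contain nilpotents and need not be noetherian \cite{B1,B3}.

The closest earlier work is Beil's study \cite{B1} of nondegenerate, nonnoetherian dimer algebras on a torus.
Set
\[
T := \{ x \in A \mid \sigma^n x = 0 \text{ for some } n \}, \qquad \ft := Z \cap T.
\]
On a torus, $A/T$ is the ghor algebra of \cite{B2}, and $\ft$ is the kernel of the map from $Z$ to the ghor center $R$.
In the setting of \cite{B1}, this kernel is $Z \cap \ker \psi$ for any cyclic contraction $\psi$.
Parts (1) and (2) of \cite[Theorem 1.1]{B1} assert that $\nil Z = \ft$, and hence that $\Spec Z$ is irreducible.
The proof further asserts that nilpotent central elements have square zero.
These assertions fail in general, as we check directly in Section \ref{examples}.
We therefore ask: \textit{Exactly when is $\Spec Z$ irreducible, and what are its other components? Does some power of $\nil Z$ vanish?}

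The answers are given in terms of zigzag cycles.
Each zigzag cycle $\zeta$ is flanked by two oriented cycles of $Q$, its sides $\zeta^-$ and $\zeta^+$.
Call a cycle \textit{dead} if one of its powers is divisible by $\sigma$, and \textit{live} otherwise.
A \textit{sealed band} is a sequence of zigzag cycles $\zeta_0, \ldots, \zeta_{\ell}$, $\ell \geq 1$, in which facing sides are live and can be moved onto each other by the dimer relations, while the two outermost sides are dead (Definition \ref{band}).
Given a sealed band $\cB$, choose one of its live sides $c$ and set
\[
\chi_{\cB}: Z \to k[t], \qquad z \mapsto \sum_{n \geq 0} (\text{coefficient of $c^n$ in $z$}) \, t^n.
\]
This map turns out not to depend on $c$. We prove the following.

\begin{Theorem} \label{main} \textup{(\ref{prime}, \ref{unbounded}, \ref{classification}, \ref{criterion}, \ref{normalization}.)}
Let $A$ be a nondegenerate dimer algebra on a closed connected oriented surface $\Sigma$, over any field.
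Let $Z$ be its center, and let $\cB_1, \ldots, \cB_N$ be its sealed bands.
\begin{enumerate}
\item Each $\chi_{\cB_i}$ is an algebra homomorphism, and the minimal primes of $Z$ are the $N+1$ distinct ideals $\ft, \ker \chi_{\cB_1}, \ldots, \ker \chi_{\cB_N}$. In particular,
\[
\nil Z = \ft \cap \ker \chi_{\cB_1} \cap \cdots \cap \ker \chi_{\cB_N}.
\]
\item $\Spec Z$ is irreducible if and only if $\nil Z = \ft$, if and only if there is no sealed band.
In all cases, $N$ is at most half the number of zigzag cycles.
\item The ideal $\nil Z$ is nilpotent.
\item The reduced center $\hat{Z} := Z/\nil Z$ has finite codimension in $Z/\ft \times k[t]^N$.
Its normalization is the product of $k[t]^N$ with the normalization of $Z/\ft$.
If $\Sigma$ is not a torus, then $Z/\ft = k[\sigma]$.
\item On each surface $\Sigma$, both $N$ and the nilpotency index of elements of $Z$ can be arbitrarily large.
\end{enumerate}
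\end{Theorem}

Nondegeneracy is also the standing assumption of \cite{B1}, and we do not remove it.
On a torus, our proof of (3) uses compactness and gives no explicit exponent.

Our main tool is a planar diagram that displays all representatives of a path not divisible by $\sigma$.
It is a semigroup diagram in the sense of \cite{Re,GS}, completed in the manner of Stephen's procedure for inverse monoids \cite{St}.
Its cells record the basic morphs studied by Berggren and Serhiyenko \cite{BS}.
The sides of a zigzag path, and the localization at $\sigma$, appear in Bocklandt's work \cite{Bo}.
The key step is that the diagram of a path has area at most linear in its length, unless the path annihilates $\ft$ modulo $\sigma$.
From this we deduce that a long product of elements of $\ft$ can survive only if one factor involves a live cycle, and that such a cycle belongs to a sealed band.

\section{Preliminaries}

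Throughout, $k$ is a field and $\Sigma$ is a closed connected oriented surface.
We compose paths from left to right; this choice does not affect the center.

\begin{Definition} \
\begin{itemize}
\item A \textit{dimer quiver} is a finite quiver $Q \subset \Sigma$ whose complement is a union of open discs, the \textit{faces}, each bounded by an oriented cycle of length at least $2$.
These cycles, with any base point, are the \textit{unit cycles}.
\item Each arrow $a$ has a counterclockwise face $a\,l_a$ on its left and a clockwise face $a\,r_a$ on its right.
We call $l_a$ a \textit{left arc} and $r_a$ a \textit{right arc}, and denote their first arrows by $\lambda a$ and $\rho a$.
A path \textit{follows a left face} if each of its arrows is $\lambda$ of the preceding one, and similarly on the right.
\item The \textit{dimer algebra} is $A = kQ/\langle l_a - r_a \mid a \in Q_1 \rangle$.
A \textit{left flip} replaces a subpath $l_a$ by $r_a$, and a \textit{right flip} does the reverse.
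Paths related by flips are \textit{equivalent}, written $p \equiv q$.
\item A \textit{perfect matching} is a set of arrows meeting each face exactly once.
We always assume that $Q$ is \textit{nondegenerate}: every arrow is in a perfect matching.
\end{itemize}
\end{Definition}

Around a vertex, incoming and outgoing arrows alternate (a loop is counted at both ends).
If $b$ is incoming, then $\rho b, b, \lambda b$ are consecutive in clockwise order.

\begin{Notation}
Fix positive \textit{weights} $|a|$ on the arrows such that each unit cycle has total weight $1$; for instance, average the perfect matchings.
Let $\epsilon$ be the least weight of an arrow.
Weights grade $A$ and its center $Z$, and $Z_0 = k$.
The equivalence classes of paths form a basis of $A$.
We write $\langle x, p \rangle$ for the coefficient of $p$ in $x \in A$, and say that $p$ \textit{occurs} in $x$ if it is nonzero.

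All unit cycles at a vertex are equivalent.
Their sum $\sigma$, taken with one term for each vertex, is central.
The graded ideals $T$ and $\ft = Z \cap T$ are as in the introduction, and $Q^+$ is the lift of $Q$ to the universal cover of $\Sigma$.
\end{Notation}

\begin{Definition}
A path is \textit{taut} if it is not in $\sigma A$; that is, no equivalent path contains a unit cycle.
A path $w$ is \textit{inner} if $awb$ is a taut path for some arrows $a,b$.
A nontrivial cycle is \textit{live} if all its powers are taut, and \textit{dead} otherwise.
It is \textit{primitive} if it is not a proper power in $Q$.
\end{Definition}

In $A[\sigma^{-1}]$ every arrow is invertible and every face equals $\sigma$.
We thus have the following well known fact:
\begin{equation} \label{homotopic}
\text{if $p$ and $q$ are homotopic paths, then } \sigma^n p \equiv \sigma^{n + |p| - |q|} q \text{ for all large } n.
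\end{equation}
Hence $T$ is spanned by the differences of homotopic paths of equal weight.

\begin{Lemma} \label{prime}
The ideal $\ft$ is prime. If $\Sigma$ is not a torus, then $Z/\ft = k[\sigma]$.
\end{Lemma}

\begin{proof}
By (\ref{homotopic}), $e_iA[\sigma^{-1}]e_i$ is the group algebra of a central extension $G$ of $\pi_1(\Sigma)$ by $\langle \sigma \rangle \cong \ZZ$.
An element of $G$ is determined by its homotopy class and weight.
Since arrows become invertible, $z \mapsto ze_i$ embeds $Z/\ft$ in the center of $kG$.
On a torus, $G \subset \ZZ^2 \times \mathbb{R}$ is torsion-free abelian, so $kG$ is a domain.
Otherwise every nontrivial conjugacy class of $\pi_1(\Sigma)$ is infinite.
The center of $kG$ is then $k[\sigma^{\pm 1}]$, and $Z/\ft$ is its part of nonnegative weight.
\end{proof}

The next proof adapts the fellow traveller argument for combings \cite{E}.

\begin{Lemma} \label{torsion}
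There is an $n_0 \geq 1$ such that $\sigma^{n_0}T = 0$. Consequently, $T \cap \sigma^{n_0}A = 0$.
\end{Lemma}

\begin{proof}
Here `bounded' means bounded in terms of $Q$ and its weights.
Let $d(v,v')$ be the least weight of a path from $v$ to $v'$ in $Q^+$.

(i) We first choose paths $\gamma(v,v')$ from $v$ to $v'$, trivial if $v = v'$, such that
\begin{itemize}
\item[(a)] $|\gamma(v,v')| - d(v,v')$ is bounded; and
\item[(b)] for each arrow $v' \to v''$, every vertex of $\gamma(v,v')$ is a bounded distance from $\gamma(v,v'')$.
\end{itemize}
If $\Sigma$ is not a torus, take paths of least weight.
Then (b) is trivial on a sphere.
In higher genus it holds because uniform quasi-geodesics in the hyperbolic plane stay a bounded distance from geodesics \cite[Theorem III.H.1.7]{BH}.

On a torus, project a path of least weight to $Q$, and split it into a bounded path and simple cycles of total class $u \in H_1(\Sigma)$.
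Minimize $\sum_c \alpha_c |c|$ over real $\alpha_c \geq 0$, indexed by the simple cycles, subject to $\sum_c \alpha_c [c] = u$.
This linear program has an optimal solution supported on at most two cycles, with independent classes.
Two such cycles share a vertex.
Starting there, traverse each $c$ exactly $\lfloor \alpha_c \rfloor$ times, interleaving them so that the lift stays a bounded distance from a straight segment.
Joining the ends of a suitable lift to $v$ and $v'$ by bounded paths gives (a) and (b).

(ii) Let $a: v' \to v''$ be an arrow, and set $p = \gamma(v,v')a$ and $q = \gamma(v,v'')$.
By (a), every subpath of $p$ or $q$ has weight within a bounded amount of the least possible.
Join each vertex $x$ of $p$ to a vertex $x'$ of $q$ by a bounded path, trivial at the two ends of $p$.
Let $p_x$ follow $p$ to $x$, cross to $x'$, and finish along $q$.
Then $|p_x| - |p|$ is bounded.
For consecutive $x$, the paths $p_x$ differ by replacing one bounded subpath with another.
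Only finitely many such replacements occur in $Q$.
So by (\ref{homotopic}) there is an $n_1$, independent of $v$ and $a$, such that $\sigma^n p \equiv \sigma^{n+|p|-|q|}q$ for all $n \geq n_1$.

(iii) Choose $n_0 \geq 1$ exceeding $n_1$ by at least the bound in (a).
Induction on length now gives
\[
\sigma^{n_0}w \equiv \sigma^{n_0 + |w| - |\gamma(v,v')|}\gamma(v,v')
\]
for every path $w$ from $v$ to $v'$.
Thus $\sigma^{n_0}w$ depends only on the homotopy class and weight of $w$, and $\sigma^{n_0}T = 0$.
Finally, if $\sigma^{n_0}x \in T$, then $x \in T$, so $\sigma^{n_0}x = 0$.
\end{proof}

\begin{Definition} \label{band} \
\begin{itemize}
\item A \textit{zigzag cycle} $\zeta$ is an orbit of the permutation $\rho\lambda$ of $Q_1$.
Index it as $(a_j)_{j \in \ZZ/m}$, where $m$ is the size of the orbit, so that $b_j := \lambda a_j$ satisfies $\rho b_{j+1} = a_j$.
Define possibly trivial paths $s_j, s'_j$ by requiring that $s_ja_jb_j$ be a left face and $b_{j+1}a_js'_j$ a right face.
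The \textit{sides} of $\zeta$ are the cycles
\[
\zeta^- := s_1 \cdots s_m \quad \text{and} \quad \zeta^+ := s'_1 \cdots s'_m,
\]
considered up to rotation.
\item A \textit{sealed band} is a sequence of zigzag cycles $\zeta_0, \ldots, \zeta_{\ell}$, with $\ell \geq 1$, such that $\zeta_0^-$ and $\zeta_{\ell}^+$ are dead, and for $1 \leq j \leq \ell$ the cycle $\zeta_{j-1}^+$ is live and can be turned into $\zeta_j^-$ by rotations and left flips.
\end{itemize}
\end{Definition}

The relations at $b_{j+1}$ and $a_j$ read
\begin{equation} \label{column}
s_{j+1}a_{j+1} \equiv a_js'_j \quad \text{and} \quad b_js_j \equiv s'_jb_{j+1}.
\end{equation}
Hence each $a_j$ and $b_j$ intertwines a rotation of $\zeta^-$ with a rotation of $\zeta^+$, and $|\zeta^-| = |\zeta^+|$.
Reversing the orientation of $\Sigma$ exchanges left with right and $\zeta^-$ with $\zeta^+$.
We will use this symmetry freely.

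\section{The central nilradical need not be prime} \label{examples}

In this section we construct sealed bands, and verify by hand that they produce central elements of $T$ which are not nilpotent.
The construction is modeled on the nested squares and on Example 3.2 of \cite{B1}.

\begin{Example} \label{tube}
Fix $H \geq 1$. On a cylinder, take the vertices $(i,j) \in \ZZ/6 \times \{-H, \ldots, H\}$ and the arrows
\[
x: (i,j) \to (i+1,j), \qquad y: (i,j) \to (i,j+1), \qquad y': (i,j+1) \to (i-1,j),
\]
with triangular faces $xyy'$ and $xy'y$.
The cycles $x^6$ are the \textit{rows}.
Rows $\pm H$ are \textit{outer}, and the others are \textit{middle} rows.
Cap each end of the cylinder with a hexagon, and pinch it into two triangles by identifying $(0, \pm H)$ with $(3, \pm H)$.
This gives a dimer quiver on a sphere.
Removing one of the two triangles at the top leaves a disc bounded by a clockwise triangle.

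Now take any dimer quiver on $\Sigma$ with triangular faces.
An example is the barycentric subdivision of a triangulation, oriented by vertex $\to$ edge $\to$ face $\to$ vertex.
Replace any positive number of its clockwise faces by copies of the disc.
All faces of the resulting quiver $Q$ are triangles, so its dual graph is bipartite and $3$-regular.
By K\"onig's edge coloring theorem, $Q$ is nondegenerate.
Give each arrow weight $\tfrac 13$.

Each outer row contains a unit cycle, and so is dead.
The powers of a middle row contain no arc, so they admit no flip and the row is live.
Thus, in each disc, the $2H$ zigzag cycles between consecutive rows form a sealed band.
\end{Example}

\begin{Proposition} \label{unbounded}
In Example \ref{tube}, let $v$ range over the vertices of the middle rows of one disc, and let $c_v$ be the row based at $v$.
For large $n$, the element
\[
z := \sum_v \left( c_v^n - \sigma^{2n}e_v \right)
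\]
lies in $\ft$ and is not nilpotent.
Furthermore, $\sigma z$ is nilpotent and $(\sigma z)^{H-1} \neq 0$.
\end{Proposition}

\begin{proof}
Each row is contractible and has weight $2$, so $z \in T$.
If $d$ is an outer row based at a vertex $v'$, then for large $n$,
\[
d^n - \sigma^{2n}e_{v'} \in T \cap \sigma^{n_0}A = 0.
\]
The relations $xy \equiv yx$ and $xy' \equiv y'x$ carry a row across any arrow to an adjacent row.
Thus $z$ commutes with each arrow whose ends are both on middle rows, and annihilates every other arrow on both sides.
So $z$ is central.
The path $c_v^{nm}$ is taut, and therefore has coefficient $1$ in $z^m$ for each $m \geq 1$.

We have $(\sigma z)^{n_0} = 0$ by Lemma \ref{torsion}.
Let $K = H-1$, and let $v$ be on row $0$.
A path from $v$ with $K$ letters $y$ and $K$ letters $y'$ stays in the middle rows, where each flip transposes two adjacent letters.
So every representative of $\sigma^Kc_v^{nK}$ has exactly $K$ letters $y$.
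The other terms in the expansion of $(\sigma z)^Ke_v$ have representatives with more.
Hence $(\sigma z)^K \neq 0$.
\end{proof}

\begin{Remark}
Since $\sigma^{n_0}z = 0$ and neither factor is nilpotent, $\nil Z$ is not prime.
On a torus, $A$ is non-cancellative and so falls within the scope of \cite{B1}.
The step that fails there is Proposition 3.4, which would give $p^2 = pq$ for $p = c_v^n$ and $q = \sigma^{2n}e_v$.
In higher genus, the example shows that the equality $Z = k[\sigma]$, stated in the introduction of \cite{BB}, requires a hypothesis such as consistency.
\end{Remark}

\section{Diagrams of taut paths}

In this section we attach a planar graph to each inner path and to each live cycle.
These graphs carry $A$-modules on which we can compute the action of the center.

\begin{Definition}
Let $\Gamma$ be a directed graph with a morphism to $Q$, whose values we call \textit{labels}.
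We say that $\Gamma$ is \textit{closed} if:
\begin{itemize}
\item[(C1)] distinct edges with the same tail have distinct labels, and so do distinct edges with the same head;
\item[(C2)] whenever one of $l_a, r_a$ labels a path, the other labels a path with the same endpoints;
\item[(C3)] no path is labeled by a unit cycle.
\end{itemize}
\end{Definition}

Every path in a closed graph has a taut label.
The vertices form a basis of a right $A/\sigma A$-module, in which $vp$ is the end of the path from $v$ labeled $p$, or zero if there is none.
For $z \in Z$, let $z(v,v')$ be the coefficient of $v'$ in $vz$.
If there are paths from $v$ to $v'$ and their labels are all equivalent to $p$, then $z(v,v') = \langle z,p \rangle$.
From $vza = vaz$ and (C1) we obtain
\begin{equation} \label{transport}
z(v,v') = z(v_1,v'_1) \quad \text{if $v \to v_1$ and $v' \to v'_1$ are edges with the same label.}
\end{equation}

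A \textit{diagram} on a path $w$ is constructed as follows.
Draw $w$ as a segment from a \textit{source} to a \textit{sink}; initially this segment is both the left and the right boundary.
If a subpath of the left boundary is labeled $l_b$, we may attach on its left a new path labeled $r_b$ with the same endpoints.
The two paths bound a \textit{cell}, with its own source and sink, and we call $b$ its \textit{diagonal}.
Cells are attached to the right boundary symmetrically.
Thus the right side of every cell is a left arc, and its left side is a right arc.
The following hold by induction on the number of cells.
\begin{itemize}
\item Every edge lies on a path from the source to the sink, and paths with the same endpoints have equivalent labels.
In particular each vertex has a \textit{height}, the weight of any path to it from the source.
\item The outgoing edges at a vertex $v$ are consecutive, and neighboring ones enclose a cell with source $v$.
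The dual statement holds for incoming edges.
\item If $v$ is not on the left boundary, then its leftmost incoming and outgoing edges are consecutive on the right side of a cell.
The same holds with left and right exchanged.
\end{itemize}

\begin{Lemma} \label{local}
Let $v$ be a vertex, other than the source or sink, of a diagram on a taut path.
Consider the circle of arrows at the label of $v$.
The outgoing edges at $v$, with the diagonals of the cells with source $v$, occupy an interval of this circle without repetition.
So do the incoming edges, with the diagonals of the cells with sink $v$.
These two intervals are disjoint.
\end{Lemma}

\begin{proof}
Read from left to right, the outgoing edges and diagonals advance clockwise one arrow at a time.
If they reached the label $b$ of an incoming edge, then $b$ would be the diagonal of a cell with source $v$.
The unit cycle $b\,l_b$ would then label a path, which is impossible.
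Dually, the incoming edges and diagonals do not reach the label of an outgoing edge.
So neither sequence goes around the circle, and neither contains an endpoint of the other.
\end{proof}

The two remaining intervals are the \textit{left gap} and the \textit{right gap} at $v$.
The left gap runs clockwise from the leftmost incoming edge to the leftmost outgoing edge, and is empty unless $v$ is on the left boundary.

\begin{Lemma} \label{diagram}
If $w$ is inner, then the process of attaching cells to $w$ terminates in a closed graph $\Delta(w)$.
\begin{enumerate}
\item Every path in $\Delta(w)$ labeled by a left arc is the right side of a cell, and symmetrically.
\item A path labeled $w$ in a closed graph $\Gamma$ extends uniquely to a morphism $\Delta(w) \to \Gamma$.
Its image contains every path with the same tail and an equivalent label.
The graph $\Delta(w)$ depends only on the class of $w$.
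\item If $y \equiv pwq$ is inner, then $\Delta(w) \to \Delta(y)$ is injective, and its image is the union of the paths between the two ends of $w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Temporarily add an edge at each end of $w$, keeping it taut.
Then Lemma \ref{local} applies at every original vertex, so (C1) holds at each stage.
Degrees are therefore bounded and paths have length at most $|w|/\epsilon$, so the process terminates.
Condition (C3) holds since $w$ is taut.

Let $\pi$ be a path in $\Delta(w)$ labeled by a left arc.
It is not contained in the left boundary, since no further cell can be attached.
So it shares an edge with the right side $\pi'$ of some cell.
Both paths follow the left face of that edge, so by (C1) their union is a path following this face.
If $\pi \neq \pi'$, the union contains a unit cycle.
This proves (1), and hence (C2).

For (2), extend the morphism one cell at a time using (C2) in $\Gamma$; the remaining claims follow from (C1) and (C2).
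For (3), construct $\Delta(y)$ starting from $\Delta(w)$ with $p$ and $q$ attached, and use (2).
\end{proof}

Now let $c$ be a live cycle.
Start with the bi-infinite path labeled $\cdots ccc \cdots$, and let $\tau$ be its shift by one period.
Distinct left arcs on a taut path share no edge, and the same is true of right arcs, so cells may be attached in whole $\tau$-orbits.
Do so in such a way that every available arc is eventually used.
The resulting graph $\Gamma(c)$ is the \textit{strip} of $c$.

The strip is the union of the diagrams $\Delta(c^{2n})$ on centered segments of the original path.
It is therefore closed, and it satisfies the analogues of Lemmas \ref{local} and \ref{diagram}.
In particular, it is unchanged when $c$ is rotated or flipped.
Each step of the construction alters one boundary cycle by a rotation and a flip.
So every vertex $v$ lies on a $\tau$-invariant path, and for any $v'$ there is a path from $v$ to $\tau^nv'$ for all large $n$.
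Let $c_v$ denote the class of the paths from $v$ to $\tau v$.
By (\ref{transport}), for $z \in Z$,
\begin{equation} \label{constant}
z(v,\tau^nv) = \langle z, c_v^n \rangle \ \text{ does not depend on } v.
\end{equation}

Call the strip \textit{bounded} if the construction stops.
Its left boundary then consists of the edges that lie on no left arc, and symmetrically on the right.
The strip can be rebuilt from either boundary.
Hence a label-preserving shift of one boundary extends to an automorphism of the strip, which preserves the other boundary.
For a bounded strip we always replace $\tau$ by the shortest such shift.
Both boundaries are then labeled by primitive cycles, and the original cycle $c$ is equivalent to a power of some $c_v$.

\begin{Lemma} \label{character}
Let $\Gamma$ be a bounded strip.
\begin{enumerate}
\item Every sufficiently long path in $\Gamma$ with no left arc contains two full periods of the left boundary.
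\item If $v$ is on the left boundary and $z \in Z$, then $vz = \sum_n \langle z, c_v^n \rangle \tau^nv$.
Consequently, $\chi_{\Gamma}(z) := \sum_{n \geq 0} \langle z, c_v^n \rangle t^n$ defines an algebra homomorphism $Z \to k[t]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\pi$ be such a path.
Since $\Gamma/\tau$ is finite and strongly connected, some path with the same endpoints contains two periods of the left boundary.
These periods lie in the image of $\Delta(\pi)$.
But $\Delta(\pi)$ is built by attaching cells only on the right, so each of its edges off $\pi$ lies on a left arc.
Hence the two periods lie on $\pi$.

(2) Represent $c_v$ by the left boundary, and suppose $z(v,v') \neq 0$.
For each $n$ we have $vz = (\tau^{-n}v)\,z\,c_v^n$, so $v'$ is the end of a path labeled $c_v^n$.
By (1), for large $n$ this path contains the boundary segment from some $\tau^iv$ to $\tau^{i+1}v$.
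A primitive word occurs in its own powers only at multiples of its length.
So by (C1), $v'$ is a $\tau$-translate of $v$.
\end{proof}

\section{A linear bound on area}

Call a path $w$ \textit{admissible} if it is inner and $w\ft \not\subseteq \sigma A$.
Let $\area(w)$ be the total weight of the edges of $\Delta(w)$.
In this section we prove the estimate on which the rest of the article depends.
On a torus, the proof uses height functions of matchings, as in \cite{Th}.

\begin{Proposition} \label{area}
There is a constant $C$ such that $\area(w) \leq C|w|$ for every admissible path $w$.
\end{Proposition}

\begin{proof}
Draw the diagonal of each cell as an arrow from its sink to its source.
This cuts the cell into two faces.
We obtain a map $\phi$ from $\Delta(w)$ to the universal cover of $\Sigma$ which preserves orientation on each face.
By Lemma \ref{local}, $\phi$ is a local homeomorphism on the interior.

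Suppose $\Sigma$ has genus at least $2$, and give it a hyperbolic metric.
The area form of the hyperbolic plane has a bounded primitive.
By Stokes' theorem, the number of cells is at most a constant times the length of the boundary, which is $O(|w|)$.
This proves the claim.

In genus $0$ and $1$ it suffices to bound the distance from a vertex of $\Delta(w)$ to the boundary, since degrees are bounded.
If a vertex is far from the boundary, then $\phi$ has a section over a large simply connected neighborhood of its image, by path lifting.
On a sphere, this would embed the whole sphere in the plane.
So let $\Sigma$ be a torus, and assume that there is no such bound.

\medskip
(i) \textit{Limits.}
Call a set $X$ of arrows of $Q^+$ a \textit{limit} if it has the following property.
Over each disc in the plane, some $\phi: \Delta(w) \to \mathbb{R}^2$ with $w$ admissible has a section into the interior, and the arrows of the disc that lift to diagonals are exactly those in $X$.
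Limits exist by compactness.
The set of limits is closed under translation by $\ZZ^2$ and under pointwise convergence.

Given a limit $X$, call an arrow \textit{free} if it is not in $X$, and a path free if all its arrows are.
Each face has exactly one arrow in $X$.
Each vertex has incoming and outgoing free arrows, and free paths with the same endpoints are equivalent.
There is a function $h$ on $Q_0^+$ that increases by $|a|$ along a free arrow $a$, and by $|a|-1$ along $a \in X$.
In particular, no free path repeats a vertex.
For $u \in \ZZ^2$, the function
\[
\delta_u(v) := h(v+u) - h(v)
\]
is bounded.
Along a free arrow $a$, it is constant if $a+u$ is free and drops by $1$ otherwise.
If $\delta_u$ is constant, then $X + u = X$.

Let $E(X)$ be the set of arrows of $Q$ all of whose lifts are free.
Choose $X$ so that $E := E(X)$ is maximal.
We claim that
\begin{equation} \label{eventually}
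\text{every infinite free path, forward or backward, eventually lies over } E.
\end{equation}
Indeed, suppose such a path contains infinitely many lifts $a_0 + u_1, a_0 + u_2, \ldots$ of an arrow $a$.
For each $u$, the function $\delta_u$ drops only finitely often along the path, so $a_0 + u_n + u$ is free for large $n$.
An accumulation point $X'$ of the sets $X - u_n$ then satisfies $E(X') \supseteq E \cup \{a\}$.
Hence $a \in E$.

Call a bi-infinite lift of a simple cycle in $E$ a \textit{line}.
By (\ref{eventually}), each vertex can be reached from a line, and can reach a line, by free paths.
Simple cycles in $E$ do not lift to closed paths, so their homology classes are nonzero, and hence primitive.

\medskip
(ii) \textit{Suppose $E$ contains simple cycles $c, c'$ with independent classes.}
Their lifts form a connected grid with bounded complementary regions.
So every vertex can be reached from the grid, and can reach it, by free paths.
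Each $\delta_u$ is constant on the grid, and therefore constant everywhere by monotonicity.
Thus $X$ is the lift of a perfect matching $x$ of $Q$, and $E = Q_1 \setminus x$ is strongly connected.

Choose a cycle $\theta$ in $E$ that visits every vertex and contains $l_b$ for each $b \in x$.
All rotations of $\theta$ based at a vertex $i$ are equivalent, since their lifts are free paths with the same endpoints.
Denote their class by $\theta_i$.
For the same reason, $\theta_ia \equiv a\theta_j$ for each arrow $a: i \to j$ in $E$.
If $b \in x$ has tail $i$, then $\theta_i$ has a representative ending in $l_b$, so $\theta_ib \in \sigma A$.
Hence $\theta_ip \in \sigma A$ for every path $p$ that meets $x$.

Homotopic paths of equal weight contain the same number of arrows of $x$, and they are equivalent if this number is zero.
Therefore $\theta_iT \subseteq \sigma A$.
But $X$ is a limit, so some admissible path factors as $w \equiv w_1\theta_iw_2$.
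Then $wz = w_1\theta_izw_2 \in \sigma A$ for all $z \in \ft$, a contradiction.

\medskip
(iii) \textit{Suppose all simple cycles in $E$ have class $\pm u$.}
The function $h$ is Lipschitz, so it grows at the same rate in the direction $u$ along all lines.
It follows that, for a suitable choice of sign, these cycles all have class $u$ and a common weight $\omega > 0$.
Thus $\delta_u = \omega$ on every line, and so everywhere by monotonicity.
In particular, $X + u = X$.

Let $G$ be the infinite, locally finite graph of free arrows modulo $u$, drawn on a cylinder.
A path over $E$ splits into a bounded path and cycles of class $u$.
So by (\ref{eventually}), every infinite path in $G$, forward or backward, stays in a finite set.
By K\"onig's lemma, each vertex of $G$ has finitely many ancestors and finitely many descendants.
Hence each vertex descends from a strongly connected component that no edge enters.
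Since $G$ is infinite, there are at least two such components.
Let $P \subset Q_0^+$ be the preimage of one of them.

We claim that whenever $\phi: \Delta(w) \to \mathbb{R}^2$ realizes $X$ over a large enough disc, it sends the source of $\Delta(w)$ into $P$.
Applied to two components at once, this gives the final contradiction.

Fix $v \in P$.
Modulo $u$, there are finitely many arrows of $X$ with head in $P$.
For each, choose a representative $b_0$ whose head is the end of a free path $\pi_0$ from $v$.
Extend the free path $l_{b_0}$ to a free path $\gamma_0$ that ends on a line, and let $c_0$ be one period of that line.
Take a disc containing $v$ and all the paths $\pi_0\gamma_0$.

Consider the image under $\phi$ of a path from the source of $\Delta(w)$ to the lift of $v$.
If this image is free, then it starts in $P$, as claimed.
Otherwise it ends in $b\pi$, where $b \in X$ and $\pi$ is free.
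The head of $b$ is then in $P$, so $b = b_0 - nu$ for one of the chosen $b_0$.
We have $n \geq 0$, since $h$ does not decrease along $\pi\pi_0$.
The free paths $\pi\pi_0\gamma_0$ and $(\gamma_0 - nu)c_0^n$ have the same endpoints, so they are equivalent, and the second begins with $l_b$.
Thus $b\pi\pi_0\gamma_0$ is not taut.
But it is the image of a path in $\Delta(w)$, which is impossible.
\end{proof}

\section{Long products of central elements}

In this section we show that live cycles are the only obstruction to the nilpotency of $\ft$.

\begin{Proposition} \label{products}
There is an integer $M$ with the following property.
If $z_1, \ldots, z_M \in \ft$ are homogeneous and $z_1 \cdots z_M \notin \sigma A$, then a live cycle occurs in some $z_j$.
\end{Proposition}

\begin{proof}
Fix an integer $m > 6C$, and take $M$ with $M - m - 2 \geq \max \{ m, 3 + 3/\epsilon \}$.
Order the factors by increasing weight.
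All weights are at least $\epsilon$, since $1 \notin \ft$.

Choose a path $w_0$ occurring in $z_{m+3} \cdots z_M$ such that $w_0z_1 \cdots z_{m+2} \notin \sigma A$.
For $j = 1, \ldots, m$ in turn, choose $w_j$ occurring in $w_{j-1}z_j$ such that $w_jz_{j+1} \cdots z_{m+2} \notin \sigma A$.
Then $z_{m+1}w_jz_{m+2} \notin \sigma A$, so each $w_j$ is admissible.
By the choice of $M$,
\[
|w_m| \leq 2|w_0| \quad \text{and} \quad |z_j| + 1 \leq \tfrac 13 |w_0| \ \text{ for } j \leq m.
\]
By Proposition \ref{area}, $\area(w_m) < \tfrac m3 |w_0|$.
So for some $j$, on setting $w := w_{j-1}$, $y := w_j$, $z := z_j$ and $W := |w|$, we have
\begin{equation} \label{small step}
\area(y) < \area(w) + \tfrac 13 W.
\end{equation}

The path $y$ occurs in $wz = zw$, so it has $w$ as both a prefix and a suffix, up to equivalence.
Lemma \ref{diagram} gives corresponding embeddings $\alpha, \beta: \Delta(w) \to \Delta(y)$.
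The first preserves heights, and the second raises them by $|z|$.

If an edge of $\Delta(y)$ is not in the image of $\alpha$, then by Lemma \ref{diagram}.3 neither is any later edge on a path to the sink.
So by (\ref{small step}), the image of $\alpha$ contains every edge whose tail has height at most $\tfrac 23 W$.
Dually, the image of $\beta$ contains every edge whose head has height at least $\tfrac 13 W$.
For an interval $J$, let $\Delta_J$ be the subgraph of $\Delta(y)$ induced on the vertices with height in $J$.
Taking $J = [\tfrac 13 W, \tfrac 23 W]$, we obtain a label-preserving isomorphism
\[
\tau := \beta\alpha^{-1}: \Delta_J \longrightarrow \Delta_{J + |z|}.
\]

Glue a bi-infinite sequence of copies of $\Delta_J$ along $\tau$.
This gives a graph $\Gamma$ on which $\tau$ acts as an automorphism.
Since $J$ has length at least $|z|+1$, each range of heights of length $1$ in $\Gamma$ lies within one copy.
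Conditions (C1)--(C3) involve only such ranges, so $\Gamma$ is closed.

Choose a vertex $v$ of $\Delta(w)$ with height in $[\tfrac 13 W, \tfrac 13 W + 1]$, and factor $w \equiv w'w''$ at $v$.
Since $wz = w'zw''$, we have $y \equiv w'pw''$ for some cycle $p$ occurring in $z$.
By (C1), $p$ labels a path from $\alpha(v)$ to $\beta(v) = \tau\alpha(v)$, and this path lies in $\Delta_J$.
Hence every power of $p$ labels a path in $\Gamma$, and $p$ is live.
\end{proof}

\section{Minimal primes from sealed bands}

In this section we show that a live cycle occurring in an element of $\ft$ comes from a sealed band, and that every sealed band arises in this way.
We use the notation of Definition \ref{band}.
On the bi-infinite path $\cdots s_js_{j+1} \cdots$, let $v_j$ be the end of $s_j$.
On $\cdots s'_js'_{j+1} \cdots$, let $v'_j$ be the start of $s'_j$.

\begin{Lemma} \label{sides}
Suppose $\zeta^-$ is live.
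Then the left gaps along $\cdots s_js_{j+1} \cdots$ consist precisely of the outgoing arrows $a_j$ and the incoming arrows $b_{j+1}$ at the vertices $v_j$, each listed once.
Consequently, $\zeta^-$ is primitive, determines $\zeta$, and is the left boundary of its strip.

Symmetrically, if $\zeta^+$ is live, then its right gaps consist of the incoming $a_j$ and the outgoing $b_j$ at the vertices $v'_j$.
It is primitive, determines $\zeta$, and is the right boundary of its strip.
\end{Lemma}

\begin{proof}
Let $v$ be a vertex of the path, with incoming arrow $e$ and outgoing arrow $f$.
The arrows $a_j, b_{j+1}$ with $v_j = v$ advance clockwise from $e$ to $f$, one at a time.
So they form the left gap unless they make an extra turn.
In that case $f = a_i$ and $e = b_{j+1}$ for some $i \leq j$ with $v_i = v_j = v$.
Let $c$ be the rotation of $\zeta^-$ at $v$.
By (\ref{column}), $cf$ is equivalent to a path beginning with $a_js'_j$.
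So $ecf$ is equivalent to a path beginning with the unit cycle $b_{j+1}a_js'_j$.
This is impossible, since $ecf$ is a subpath of $c^3$.

The gaps thus determine $\zeta$ and its period.
The maximal subpaths following a left face are the nontrivial $s_j$, and these are too short to contain left arcs.
\end{proof}

\begin{Lemma} \label{join}
Suppose both sides of $\zeta$ are live.
Join $\Gamma(\zeta^-)$ to $\Gamma(\zeta^+)$ by edges $v_j \to v'_j$ labeled $a_j$, for $j \in \ZZ$.
The resulting graph is closed, and $\langle z, (\zeta^-)^n \rangle = \langle z, (\zeta^+)^n \rangle$ for all $z \in Z$ and $n \geq 0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{sides}, the arrows $a_j$ and $b_j$ lie in gaps at both of their ends.
This gives (C1).
It also shows that the maximal paths through the new edge $a_j$ that follow its left and right faces are
\[
s_ja_j = l_{b_j} \quad \text{and} \quad a_js'_j = r_{b_{j+1}}.
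\]
The paths $s_{j+1}a_{j+1}$ and $a_js'_j$ have the same endpoints, so (C2) and (C3) hold.
A path with both ends in one strip stays in that strip.
The last claim therefore follows from (\ref{transport}) and (\ref{constant}).
\end{proof}

Let $\cB = (\zeta_0, \ldots, \zeta_{\ell})$ be a sealed band.
By Lemma \ref{sides}, for $1 \leq j \leq \ell$ the given flips construct a bounded strip $\Gamma_j$, with right boundary $\zeta_{j-1}^+$ and left boundary $\zeta_j^-$.
By Lemma \ref{join}, the homomorphisms $\chi_{\Gamma_j}$ coincide.
Their common value is the map $\chi_{\cB}$ of the introduction.

Each of $\zeta_{j-1}$ and $\zeta_j$ determines $\Gamma_j$, and hence determines the other.
Since a band stops at the first dead side in each direction, it follows that
\begin{equation} \label{disjoint}
\text{the $\zeta_j$ are distinct, and each zigzag cycle lies in at most one sealed band.}
\end{equation}

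\begin{Lemma} \label{boundary}
Let $\Gamma$ be a bounded strip, and suppose $\chi_{\Gamma}(z) = \kappa t^n$ for some $z \in Z$, $\kappa \in k^{\times}$ and $n \geq 1$.
Then the left boundary of $\Gamma$ is $\zeta^-$ for some zigzag cycle $\zeta$.
Symmetrically, its right boundary is $\xi^+$ for some zigzag cycle $\xi$.
\end{Lemma}

\begin{proof}
The left boundary cannot follow one face forever, so some left gaps are nonempty.
List the arrows of the left gaps in order along the boundary.
They form a periodic sequence $\ldots, a_j, b_{j+1}, a_{j+1}, \ldots$, in which $a_j$ leaves a boundary vertex $v_j$, and $b_{j+1} = \rho^{-1}a_j$ enters $v_j$.
Let $s_j$ be the possibly trivial segment of the boundary from $v_{j-1}$ to $v_j$.
Then $b_js_ja_j$ follows a left face.
It is no longer than that face, since the boundary has no left arc.

Call $j$ \textit{left-full} if $s_ja_jb_j$ is the whole left face, and \textit{right-full} if $b_{j+1}a_j$ is a whole right face.
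It suffices to show that every $j$ is left-full, for then $b_j = \lambda a_j$ and the boundary is the side of a zigzag cycle.

Not every $j$ is right-full.
Otherwise, summing $|b_j| + |s_j| + |a_j| \leq 1 = |b_{j+1}| + |a_j|$ over a period would give $\sum_j |s_j| \leq 0$.
Assume that some index is not left-full.
Choose $i \leq j$, with $j-i$ minimal, such that $i$ is not left-full and $j$ is not right-full.
Then $i+1, \ldots, j$ are left-full and $i, \ldots, j-1$ are right-full.
In particular, the arrows $a_i, \ldots, a_j$ have a common head.

Add to $\Gamma$ one new vertex $*$, and an edge $v_r \to *$ labeled $a_r$ for each $i \leq r \leq j$.
The arrows $a_r$ lie in gaps, so edges with a common tail still have distinct labels.
The arrows $b_r$ lie in gaps too.
So the maximal paths ending in the new edge $a_r$ that follow its left and right faces are $s_ra_r$ and $a_r$.
The first is an arc exactly when $r > i$, and the second exactly when $r < j$.
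These arcs pair off as
\[
l_{b_r} = s_ra_r \quad \text{and} \quad r_{b_r} = a_{r-1}, \qquad i < r \leq j.
\]
Hence (C2) holds, and the vertices of the enlarged graph span an $A$-module.

Let $v = \tau^{-n}v_i$.
No edge labeled $a_i$ leaves $v$, so $va_iz = 0$.
On the other hand, $vz \in \kappa v_i + k\,*$ by Lemma \ref{character}, so $vza_i = \kappa\,* \neq 0$.
This contradicts the centrality of $z$.
\end{proof}

\begin{Proposition} \label{detect}
If a live cycle occurs in a homogeneous element $z \in \ft$, then $\chi_{\cB}(z) \neq 0$ for some sealed band $\cB$.
\end{Proposition}

\begin{proof}
Let $p$ be such a cycle.
By (\ref{constant}), $vz \neq 0$ for every vertex $v$ of $\Gamma(p)$.
So the label of every path in $\Gamma(p)$ is admissible.
If $\Gamma(p)$ has at least $m$ orbits of edges, then $\area(p^n) \geq m\epsilon n - O(1)$ as $n \to \infty$.
By Proposition \ref{area}, $\Gamma(p)$ is therefore bounded, and $\chi_{\Gamma(p)}(z) = \kappa t^n$ with $\kappa \neq 0$ and $n \geq 1$.

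By Lemma \ref{boundary}, the left boundary of this strip is $\zeta^-$ for some $\zeta$.
If $\zeta^+$ is live, then $(\zeta^+)^n$ occurs in $z$ by Lemma \ref{join}, and we may repeat the argument with $\Gamma(\zeta^+)$.
Proceed in the same way on the right.

We claim that at most $C$ strips are produced.
Join $\ell$ consecutive ones as in Lemma \ref{join}.
This gives a closed graph on none of whose vertices $z$ vanishes.
Let $\gamma$ label a path from a vertex $v$ of the first strip to the last strip.
For each $m$, the path $c_v^m\gamma$ is admissible.
For each of the $\ell$ strips, it is equivalent to a path that runs through $m$ periods of that strip.
Hence
\[
\ell m |c_v| \leq \area(c_v^m\gamma) \leq C(m|c_v| + |\gamma|).
\]
Letting $m \to \infty$ gives $\ell \leq C$.

So a dead side is reached in both directions.
Building each strip from its right boundary turns that boundary into the left one by rotations and left flips.
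The zigzag cycles found thus form a sealed band $\cB$, and $\chi_{\cB}(z) = \kappa t^n$.
\end{proof}

\begin{Proposition} \label{realize}
Let $\cB$ be a sealed band.
For every large $n$ there is a $z \in \ft$ such that $\chi_{\cB}(z) = t^n$, and $\chi_{\cB'}(z) = 0$ for all sealed bands $\cB' \neq \cB$.
\end{Proposition}

\begin{proof}
Let $v$ range over the vertices of the strips $\Gamma_1, \ldots, \Gamma_{\ell}$ of $\cB$, modulo $\tau$, and set $y := \sum_v c_v^n$.

(i) We first claim that, for large $n$, we have $ya - ay \in \sigma^{n_0}A$ for every arrow $a$.
The terms of $ya$ are the paths $c_v^na$ with $v$ over the tail of $a$.
By Lemmas \ref{local} and \ref{sides}, exactly one of the following holds for each such $v$.
\begin{itemize}
\item The arrow $a$ labels an edge $v \to v'$.
Then $c_v^na \equiv ac_{v'}^n$.
\item It is the diagonal of a cell with sink $v$ and source $v'$.
For large $n$ there is a path $\gamma$ from $v$ to $\tau^nv'$.
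Then $c_v^n \equiv \gamma l_a$ and $c_{v'}^n \equiv l_a\gamma$, so $c_v^na \equiv \sigma\gamma \equiv ac_{v'}^n$.
\item It lies in a gap at $v$, and crosses one of $\zeta_1, \ldots, \zeta_{\ell-1}$ to a vertex $v'$ of the adjacent strip.
Then $c_v^na \equiv ac_{v'}^n$ by (\ref{column}).
\item It lies in a gap at $v$, and crosses $\zeta_0$ or $\zeta_{\ell}$.
Then $c_v^na \equiv ad^n$ for a dead cycle $d$, and this lies in $\sigma^{n_0}A$ for large $n$.
\end{itemize}
The terms $ac_{v'}^n$ of $ay$ fall into the four dual cases.
In the first three cases, $v \mapsto v'$ is a bijection between the terms of $ya$ and those of $ay$.
This proves the claim.

(ii) For each $v$, crossing the strips to the left gives a path $\gamma$ and a dead cycle $d$ with $c_v\gamma \equiv \gamma d$.
Completing the arrows of $\gamma$ to unit cycles, in reverse order, gives a path $\gamma'$ with $\gamma\gamma' \equiv \sigma^K$ at the tail of $\gamma$, for some $K$.
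For large $n$,
\[
\sigma^Kc_v^n \equiv \gamma d^n\gamma' \in \sigma^{K+n_0}A.
\]
So $c_v^n - \tilde{c}_v \in T$ for some cycle $\tilde{c}_v \in \sigma^{n_0}A$.
Set $z := y - \sum_v \tilde{c}_v \in T$.
By (i) and Lemma \ref{torsion},
\[
za - az \in T \cap \sigma^{n_0}A = 0
\]
for every arrow $a$.
Since $z$ is a combination of cycles, it lies in $\ft$.

(iii) Let $c = \xi^-$ be a live side of a zigzag cycle $\xi$, and suppose $c^m \equiv c_v^n$ for some $m$ and some vertex $v$ of $\Gamma_j$.
Then the powers of $c$ label paths from $v$ with no left arcs.
By Lemma \ref{character}.1, (C1) and periodicity, these paths lie on the left boundary of $\Gamma_j$.
By Lemma \ref{sides}, $\xi = \zeta_j$ and $m = n$, and the $\tau$-orbit of $v$ is determined by the base point of $c$.
The cycles $\tilde{c}_v$ are not taut, so they do not contribute to any $\chi_{\cB'}(z)$.
The values of the homomorphisms on $z$ now follow from (\ref{disjoint}).
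\end{proof}

\begin{Theorem} \label{classification}
Let $\cB_1, \ldots, \cB_N$ be the sealed bands of $Q$.
The ideals $\ft, \ker\chi_{\cB_1}, \ldots, \ker\chi_{\cB_N}$ are distinct, and they are the minimal primes of $Z$.
Their intersection $\nil Z$ satisfies
\[
(\nil Z)^{Mn_0} = 0,
\]
with $n_0$ as in Lemma \ref{torsion} and $M$ as in Proposition \ref{products}.
\end{Theorem}

\begin{proof}
These ideals are graded, and they are prime by Lemmas \ref{prime} and \ref{character}.
Let $\mathfrak{n}$ be their intersection.
By Proposition \ref{detect}, no live cycle occurs in a homogeneous element of $\mathfrak{n}$.
So $\mathfrak{n}^M \subseteq \sigma A$ by Proposition \ref{products}, and
\[
\mathfrak{n}^{Mn_0} \subseteq T \cap \sigma^{n_0}A = 0.
\]
Hence $\mathfrak{n} = \nil Z$, and every prime of $Z$ contains one of the listed ideals.

It remains to see that none of them contains another.
The element $\sigma$ lies in every $\ker\chi_{\cB_i}$ but not in $\ft$.
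By Proposition \ref{realize}, for each $i$ some element lies in all the listed ideals except $\ker\chi_{\cB_i}$.
\end{proof}

\begin{Corollary} \label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\Spec Z$ is irreducible.
\item $\nil Z = \ft$.
\item $Q$ has no sealed band.
\end{enumerate}
In general, the number of sealed bands is at most half the number of zigzag cycles.
\end{Corollary}

\begin{proof}
The equivalences follow from Theorem \ref{classification}, and the bound from (\ref{disjoint}).
\end{proof}

\section{The reduced center and its normalization}

Let $\hat{Z} = Z/\nil Z$.
In this section we describe how the components of $\Spec Z$ fit together.
By the normalization of a reduced ring we mean its integral closure in its total ring of fractions.

\begin{Theorem} \label{normalization}
The map $z \mapsto (z + \ft, \chi_{\cB_1}(z), \ldots, \chi_{\cB_N}(z))$ identifies $\hat{Z}$ with a subalgebra of finite codimension in $Z/\ft \times k[t]^N$.
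The components other than $\Spec Z/\ft$ are monomial curves, and any two components meet only at the maximal graded ideal of $Z$.
The normalization of $\hat{Z}$ is the product of $k[t]^N$ with the normalization of $Z/\ft$.
\end{Theorem}

\begin{proof}
The map has kernel $\nil Z$ by Theorem \ref{classification}.
Its image surjects onto the first factor.
By Proposition \ref{realize}, the image also contains $0 \times (t^nk[t])^N$ for large $n$.
This gives finite codimension.

Each $\chi_{\cB_i}(Z)$ is spanned by monomials and contains $t^nk[t]$, so it is a numerical semigroup ring with normalization $k[t]$.
Every other minimal prime maps onto an ideal of this ring containing $t^nk[t]$, which gives the claim on intersections.
Finally, a reduced ring with finitely many minimal primes has as its normalization the product of the normalizations of its quotients by these primes.
\end{proof}

\begin{Corollary}
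Suppose $\Sigma$ is not a torus.
Then $\hat{Z}$ is a finitely generated algebra with normalization $k[t]^{N+1}$, and $\hat{Z} = k[\sigma]$ if and only if $Q$ has no sealed band.
\end{Corollary}

\begin{proof}
Combine Theorem \ref{normalization} with Lemma \ref{prime}.
A subalgebra of finite codimension in a finitely generated commutative algebra is finitely generated, by the Artin--Tate lemma.
\end{proof}

\begin{Remark}
On a torus, the ring $Z/\ft$ is the image of $Z$ in the ghor center $R$.
The statements about the reduced center in \cite[Sections 5 and 6]{B1} should be read as statements about this image, which equals $\hat{Z}$ exactly when there is no sealed band.
In particular, \cite[Theorem 5.5]{B1} says that $Z/\ft$ and $R$ have the same normalization $\bar{R}$, for $A$ nonnoetherian and $k$ algebraically closed of characteristic zero.
With that result, which we have not used above, the normalization of $\hat{Z}$ is $\bar{R} \times k[t]^N$.
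\end{Remark}

\end{document}
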